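\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}
\title{KAON-PAIR CONTENT OF THE SCALAR\\ $a_0(980)$ AND $f_0(980)$ MESONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the kaon-loop mechanism, the mass spectra of $\phi\to\gamma\pi^0\eta$ and
$\phi\to\gamma\pi\pi$ are shown to fix the largest $K^+K^-$ probability $P$ of
a scalar state below the kaon threshold, for any number of resonances of any
width. No pole position or line-shape fit is needed. An upper bound on $P$
survives when the dispersive part of the decay amplitude is left arbitrary.
For the $a_0(980)$ the KLOE data give $P\le0.12$ with the whole loop and
$P\le0.32$ with its absorptive part alone, against $1/2$ for a $K\bar K$ bound
state. For the $f_0(980)$ the loop gives $P\gtrsim0.1$. A converse result
gives the smallest coupling to kaons with which a quark core can reproduce a
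given spectrum.
\end{abstract}

The KLOE experiment at the Frascati $\phi$ factory has measured
\cite{kloea,kloef}
\begin{align}
B(\phi\to\gamma\pi^0\eta)&=(7.06\pm0.22)\cdot10^{-5},\label{data1}\\
B(\phi\to\gamma\pi^0\pi^0)&=(1.09\pm0.03\pm0.05)\cdot10^{-4},\label{data2}
\end{align}
and has published the unfolded distributions in the mass $m$ of the meson
pair.

From the first Novosibirsk values of these rates Achasov \cite{achasov} argued
that the $a_0(980)$ and $f_0(980)$ are four-quark states, since two-quark
states and $K\bar K$ molecules were expected to give about $10^{-5}$
\cite{ai,ags}. Kalashnikova et al.\ \cite{kal} later found about $10^{-4}$ for
a molecule bound by short-range forces. The recent review \cite{ghn} therefore
regards the data as compatible with two pure molecules. Much of the
disagreement concerns the real part of the kaon loop and the momenta that
build it \cite{ak,ghn}.

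We proceed in the opposite direction, from the spectrum to the wave function.
Let $P$ be the largest probability of finding a $K^+K^-$ pair in a normalized
state composed of masses from a given interval below $2m_K=987.35$~MeV. A pure
$K\bar K$ bound state of definite isospin has $P=1/2$. Under the assumptions
listed below we obtain
\begin{align}
P_{a_0}&\le0.115 &&\text{(whole loop, $688<m<986.9$ MeV)},\label{r1}\\
P_{a_0}&\le0.32 &&\text{(absorptive part only, same interval)},\label{r2}\\
0.107\le P_{f_0}&\le0.255 &&\text{(whole loop, $800<m<980$ MeV)}.\label{r3}
\end{align}
Each limit has a relative experimental error below 10\%.

A rough estimate shows the origin of Eq.~(\ref{r2}). The $\phi$ decays into
real charged kaons of velocity $\beta=0.249$ with branching ratio $B_c=0.49$.
They can radiate a photon of energy $\omega$ and be captured into a state with
binding momentum $\kappa$. In the nonrelativistic limit of the formulas
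derived below, this process alone gives
\[
B\simeq\frac{16}{9}\,\alpha B_c\beta^3\,\frac{\kappa}{\omega}\,P
\simeq2\cdot10^{-4}\,P\qquad(m=970\ \text{MeV}).
\]
Virtual processes are out of phase with it by $90^\circ$ and cannot cancel it.
A narrow short-range molecule thus gives \emph{more} than Eq.~(\ref{data1}).
The task is to make this argument exact for broad and overlapping states.

Consider the neutral $0^+$ states at rest, with a self-adjoint squared-mass
operator $M^2$, as in Ref.~\cite{shj}. A state $\psi$ has a $K^+K^-$ component
$\psi_K(x)$, where $x\ge4m_K^2$ is the squared mass of the free pair. Its
probability is
\begin{equation}
\|\psi_K\|^2=\int|\psi_K(x)|^2d\mu(x),\qquad
d\mu=\sqrt{1-4m_K^2/x}\;\frac{dx}{16\pi^2}.
\end{equation}
The other components and their mutual interactions are arbitrary. They may
include $q\bar q$, $q^2\bar q^2$, glue, $K^0\bar K^0$ and light meson pairs.

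Let $|s\rangle$ be the exact $S$-wave $\pi^0\eta$ scattering state with
$s=m^2<4m_K^2$, normalized with respect to $d\sigma=(2p/m)\,ds/16\pi^2$, where
$p$ is the pion momentum. The $K^+K^-$ row of the equation
$M^2|s\rangle=s|s\rangle$ is
\begin{equation}
(x-s)\,\psi_K(x)=t(x,s),\label{row}
\end{equation}
with $t$ the half-off-shell transition amplitude. We denote by $T(s)$ its
on-shell value, that is, the $\pi^0\eta\leftrightarrow K^+K^-$ amplitude
continued below threshold. Three assumptions will be used.

\noindent i) \emph{Pointlike vertex:} $t(x,s)=T(s)$. For all upper bounds on
$P$ it is enough that $|t(x,s)|\le|T(s)|$, which allows any falling form
factor.

\noindent ii) \emph{Loop dominance:} the decay amplitude is the charged-kaon
loop \cite{ai} multiplied by $T(s)$. Both sides of the dispute use this
mechanism, with particular forms of $T$.

\noindent iii) \emph{Cut dominance:} $\pi^0\eta$ scattering is elastic below
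$2m_K$, and the absorptive part of the decay amplitude due to hadronic $\phi$
decays comes from real $K^+K^-$ pairs radiating through the kaon poles.
Nothing is assumed about the dispersive part.

\noindent Equations (\ref{r1}) and (\ref{r3}) use i) and ii). Equation
(\ref{r2}) uses i) and iii).

We first express $P$ through $|T|$. Fix a closed interval $\Delta$ below
threshold and put
\begin{equation}
d\nu(s)=|T(s)|^2d\sigma(s).
\end{equation}
A narrow state $R$ contributes $g^2_{RK^+K^-}\delta(s-m_R^2)\,ds$ to $d\nu$.
With $\sin\theta=m/2m_K$, define
\begin{equation}
J(s)=s\int\frac{d\mu(x)}{x(x-s)}=\frac{1-\theta\cot\theta}{8\pi^2},\qquad
J'(s)=\frac{\theta-\sin\theta\cos\theta}
{64\pi^2m_K^2\sin^3\theta\cos\theta}.\label{J}
\end{equation}
\emph{Under i), $P$ is the largest eigenvalue of the integral operator $X$ on
$L^2(\Delta,d\nu)$ with the kernel}
\begin{equation}
X(s,s')=\frac{J(s)-J(s')}{s-s'}.\label{X}
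\end{equation}
\emph{Moreover, for every $s_0<4m_K^2$,}
\begin{equation}
\int_\Delta\frac{X(s,s_0)^2}{J'(s_0)}\,d\nu(s)\;\le\;P\;\le\;
N\equiv\int_\Delta J'(s)\,d\nu(s).\label{two}
\end{equation}

To prove this, take a packet $\psi=\int_\Delta c(s)|s\rangle\,d\sigma$. Masses
at which $T=0$ add to its norm but not to $\psi_K$, so in seeking the maximum
we may write $c=T^*f$. By Eq.~(\ref{row}),
\begin{equation}
\|\psi\|^2=\int_\Delta|f|^2d\nu,\qquad
\psi_K(x)=(Vf)(x)\equiv\int_\Delta\frac{f(s)\,d\nu(s)}{x-s}.\label{V}
\end{equation}
Hence $P=\|V\|^2=\|V^\dagger V\|$. The kernel of $V^\dagger V$ is
$\int d\mu/[(x-s)(x-s')]$, which is Eq.~(\ref{X}). This operator is positive
and has the finite trace $N$. Its norm is therefore an eigenvalue and does not
exceed $N$.

For the lower bound take $e(x)=1/(x-s_0)$. Then $\|e\|^2=J'(s_0)$ and
$(V^\dagger e)(s)=X(s,s_0)$, and $P\ge\|V^\dagger e\|^2/\|e\|^2$ is the left
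side of Eq.~(\ref{two}). If only $|t|\le|T|$ is known, the Schwarz inequality
gives
\[
|\psi_K(x)|^2\le\|\psi\|^2\int_\Delta\frac{|t(x,s)|^2\,d\sigma}{(x-s)^2}
\le\|\psi\|^2\int_\Delta\frac{d\nu}{(x-s)^2},
\]
and integration over $d\mu$ again yields $P\le N$. This completes the proof.

For one narrow state at $s_0$, both bounds in Eq.~(\ref{two}) are attained and
reduce to Weinberg's relation $P=g^2J'(s_0)$ \cite{weinberg}. Its earlier
extensions to the $a_0$ and $f_0$ either integrate the spectral density of a
bare state taken from a Flatt\'e fit \cite{baru}, or work at a complex pole and
need a prescription to obtain a real number \cite{sk,kh,wang}. Wang et al.\
\cite{wang} point out that neither their methods nor that of Ref.~\cite{baru}
apply if the $a_0$ is a cusp caused by a pole on a hidden sheet, as analyses
matched to lattice data suggest. Real-energy states in a box give true
probabilities \cite{th}, but within a chosen model. Equation (\ref{two})
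concerns a true probability and contains only $|T|$ on the real axis. It holds
wherever the poles lie.

The radiative decay measures exactly this quantity. The loop result for a
scalar of mass $m<2m_K$ is \cite{ai,cik}
\begin{gather}
\Gamma(\phi\to\gamma R)=
\frac{\alpha\,g_\phi^2\,g^2_{RK^+K^-}}{192\pi^4m_\phi^2}\,\omega|F|^2,\qquad
\Gamma(\phi\to K^+K^-)=\frac{g_\phi^2m_\phi\beta^3}{48\pi},\label{width}\\
F=1+\frac1y\Big[2\theta\cot\theta+(1-\beta^2)\theta^2-\beta(\lambda-i\pi)
+\tfrac14(1-\beta^2)(\lambda-i\pi)^2\Big],\label{F}
\end{gather}
where $y=1-m^2/m_\phi^2$, $\omega=m_\phi y/2$, $\beta^2=1-4m_K^2/m_\phi^2$ and
$\lambda=\ln[(1+\beta)/(1-\beta)]$. Under ii), a continuum final state is
described by replacing $g^2_{RK^+K^-}$ with $d\nu$. Thus
\begin{equation}
dB=w\,d\nu,\qquad w=C\omega|F|^2,\qquad
C=\frac{\alpha B_c}{4\pi^3m_\phi^3\beta^3}.\label{dB}
\end{equation}
The spectrum fixes $\nu$, and with it the operator $X$. In particular,
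\begin{equation}
\int_\Delta W_0\,dB\le P\le N=\int_\Delta W_{\rm loop}\,dB,\qquad
W_0=\frac{X(s,s_0)^2}{J'(s_0)\,w},\qquad
W_{\rm loop}=\frac{J'(s)}{w}.\label{loop}
\end{equation}

Now we give up the real part of the loop. \emph{Under i) and iii),}
\begin{equation}
P\le N\le\int_\Delta W_{\rm abs}\,dB,\qquad
W_{\rm abs}=\frac{J'(s)}{C\omega\,({\rm Im}\,F)^2}.\label{abs}
\end{equation}
The argument follows the unitarity bound for $K_L\to\mu^+\mu^-$ \cite{sehgal}.
The imaginary part of the kaon loop has been examined separately before
\cite{achasov,ag}, but within resonance models.

Treat the $\phi$ as a narrow source. Unitarity and time-reversal invariance
require $A_n=\sum_{n'}S_{nn'}A_{n'}^*$ for its decay amplitudes. Take for $n$
a photon and an $S$-wave $\pi^0\eta$ pair of mass $m<2m_K$, and work to first
order in the electric charge. The states $\gamma K\bar K$ are closed at this
photon energy. The sum contains the state $n$ itself, with
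$S_{nn}=e^{2i\delta}$, and purely hadronic states $h$ with phase space
$d\Phi_h$:
\begin{equation}
A-e^{2i\delta}A^*=2iA_{\rm abs},\qquad
A_{\rm abs}=\frac12\sum_h\int d\Phi_h\,
{\cal M}(h\to\gamma\pi^0\eta)\,A_h^*.\label{unit}
\end{equation}
The left side is at most $2|A|$ in modulus, so $|A|\ge|A_{\rm abs}|$.

By iii), $h=K^+K^-$ and ${\cal M}$ is the gauge-invariant sum of the two
kaon-pole terms. Their residue is the on-shell amplitude $T(s)$. Therefore
$A_{\rm abs}$ is $T(s)$ times the cut of the loop next to the $\phi$ vertex.
For $m<2m_K$ the loop has no other cut, so $A_{\rm abs}$ is the loop amplitude
with $F$ replaced by
\begin{equation}
{\rm Im}\,F=\frac{\pi\beta^3}{2y}\int_{-1}^{1}\frac{1-z^2}{1-\beta^2z^2}\,dz
=\frac{\pi}{2y}\big[2\beta-(1-\beta^2)\lambda\big].
\end{equation}
Higher partial waves only add to the mass spectrum. Hence
$dB\ge C\omega({\rm Im}\,F)^2d\nu$, and Eq.~(\ref{abs}) follows from
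Eq.~(\ref{two}). Direct quark transitions, highly virtual kaons and real
subtraction constants, such as those fitted in Ref.~\cite{mous}, do not enter
$A_{\rm abs}$ and cannot weaken this bound.

Let us apply these inequalities to the $a_0(980)$. With $m_K=493.677$~MeV and
$m_\phi=1019.461$~MeV one has $C=1.763\cdot10^{-3}$~GeV$^{-3}$ and
\begin{gather}
F=1+\frac{2\theta\cot\theta+0.938004\,\theta^2-2.380409+0.032742\,i}{y},
\nonumber\\
W_{\rm abs}=\frac{y\,J'(s)}{9.633\cdot10^{-7}\ \text{GeV}^{-2}}.
\end{gather}
In the range of the data $W_{\rm loop}$ increases with $m$, while
$W_{\rm abs}$ has one shallow minimum near 920~MeV. Between 688 and 980.6~MeV
the latter stays below 5900, so that for this interval
\begin{equation}
B(\phi\to\gamma\pi^0\eta)\ge1.7\cdot10^{-4}\,P.\label{rate}
\end{equation}
A narrow molecule bound by 7~MeV or more needs at least $8.5\cdot10^{-5}$
there. The measured value is $6.5\cdot10^{-5}$.

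The shape of the spectrum gives much more. In Table~\ref{ta} the bins of
Table~5 of Ref.~\cite{kloea} are grouped, and the content of each group is
multiplied by the \emph{largest} weight in it. No smoothness of the spectrum is
assumed and nothing is fitted.

\begin{table}[ht]
\centering
\begin{tabular}{crrrcc}
\hline
$m$, MeV & $10^6B$ & $\max W_{\rm loop}$ & $\max W_{\rm abs}$ &
$B\max W_{\rm loop}$ & $B\max W_{\rm abs}$\\
\hline
688.35--802.71 & 7.91 & 97 & 4103 & 0.0008 & 0.0325\\
802.71--859.88 & 10.99 & 173 & 3897 & 0.0019 & 0.0428\\
859.88--898.00 & 9.75 & 295 & 3770 & 0.0029 & 0.0368\\
898.00--923.41 & 8.70 & 471 & 3692 & 0.0041 & 0.0321\\
923.41--942.47 & 8.17 & 746 & 3719 & 0.0061 & 0.0304\\
942.47--955.18 & 6.41 & 1106 & 3844 & 0.0071 & 0.0246\\
955.18--967.88 & 6.89 & 1866 & 4209 & 0.0129 & 0.0290\\
967.88--974.24 & 3.40 & 2669 & 4676 & 0.0091 & 0.0159\\
974.24--980.59 & 3.14 & 4453 & 5895 & 0.0140 & 0.0185\\
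980.59--986.94 & 2.55 & 22100 & 22150 & 0.0564 & 0.0565\\
\hline
sum & 67.91 & & & 0.115 & 0.319\\
\hline
\end{tabular}
\caption{Upper bounds on $N$, and hence on $P$, from
$\phi\to\gamma\pi^0\eta$.}
\label{ta}
\end{table}

The two sums are Eqs.~(\ref{r1}) and (\ref{r2}). For the peak region
$898<m<980.6$~MeV the same table gives
\begin{equation}
N\le0.053\ \ \text{(whole loop)},\qquad
N\le0.151\ \ \text{(absorptive part only)}.\label{peak}
\end{equation}
Treating the bin errors as fully correlated, and adding 3\% for the KLOE
normalization and 2\% for $B_c$, gives a relative error below 8\%. The mass
resolution of 4~MeV matters mainly in the last row. Even if all events recorded
above 986.94~MeV are moved into that row, the sums rise only to 0.18 and 0.38.

Assumptions ii) and iii) are approximations, so one should ask how badly they
would have to fail. Suppose the amplitude in ii), or its absorptive part in
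iii), contains an extra term that by itself would give the spectrum $dB'$. For
any phase of this term the triangle inequality gives
\begin{equation}
\sqrt N\le\Big(\int_\Delta W\,dB\Big)^{1/2}
+\Big(\int_\Delta W\,dB'\Big)^{1/2},\label{stab}
\end{equation}
with the corresponding weight $W$. To reach $P=1/2$ in the peak region, the
omitted absorptive terms would need
$B'\ge(\sqrt{0.5}-\sqrt{0.151})^2/5895=1.7\cdot10^{-5}$ in that region alone.

The size of the omitted terms can only be estimated. The $\rho\pi$ mechanism
gives $(0.9\pm0.4)\cdot10^{-6}$ over the whole spectrum in the KLOE fit, and
$(3\text{--}5)\cdot10^{-6}$ in vector dominance \cite{kloea}. Corrections to
the kaon poles are of relative order $\omega^2$ by Low's theorem \cite{low}.
For example, take the wave function $(k^2+\kappa^2)^{-1}-(k^2+\Lambda^2)^{-1}$.
The absorptive dipole amplitude is proportional to its derivative at the decay
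momentum $q=127$~MeV. The relative correction is thus
$(q^2+\kappa^2)^2/(q^2+\Lambda^2)^2$, below 1\% in the peak region for
$\Lambda=m_\rho$. Isospin-violating $a_0$--$f_0$ mixing, which is largest at
threshold, is neglected in iii) but is included in $T$ under ii).

A large width dilutes the kaon component with $\pi^0\eta$ pairs, so a broad
molecule has $P<1/2$. This effect can be calculated. In the isospin limit a
zero-range molecule with an open decay channel is described by one complex
constant $u_0$, equivalent to its scattering length:
\begin{equation}
T_{K\bar K\to K\bar K}=\frac{8\pi^2}{u-u_0},\qquad u=\theta\cot\theta,\qquad
{\rm Im}\,u_0>0.
\end{equation}
Unitarity gives $d\nu={\rm Im}\,T_{K\bar K\to K\bar K}\,ds/2\pi$, and
$J'ds=-du/8\pi^2$. Therefore
\begin{equation}
N=\frac1{2\pi}\int_{u(\Delta)}\frac{{\rm Im}\,u_0\;du}{|u-u_0|^2}
=\frac{\Theta}{2\pi},\label{angle}
\end{equation}
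where $\Theta$ is the angle subtended at $u_0$ by the real segment
$u(\Delta)$.

The peak region is the segment $0.171<u<0.522$, and Eq.~(\ref{peak}) means
$\Theta\le19^\circ$ or $\Theta\le54^\circ$. Every pole in the half-disc built
on this segment has $\Theta\ge90^\circ$ and is excluded by either bound. Poles
at $980-25i$ and $980-50i$~MeV correspond to $u_0=0.27+0.17i$ and
$0.36+0.24i$, and give $N=0.24$ and $0.20$. Both values are about four times
the first bound in Eq.~(\ref{peak}). Both also exceed the second, although for
the broader pole the margin is small in view of Eq.~(\ref{stab}).

Thus, under the stated assumptions, the $a_0(980)$ is not a pure $K\bar K$
bound state. Reference \cite{achasov} rejected the molecule because it would
radiate too little. With short-range binding it fails because it would radiate
too much.

For the $f_0(980)$ the proofs are unchanged, with $\pi\pi$ in place of
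$\pi^0\eta$. We use Table~4 of Ref.~\cite{kloef}, multiplied by the isospin
factor 3 to include $\pi^+\pi^-$, and choose $\sqrt{s_0}=940$~MeV. The
extreme weights in each bin are listed in Table~\ref{tf}.

\begin{table}[ht]
\centering
\begin{tabular}{crrrr}
\hline
$m$, MeV & $10^6B$ & $\min W_0$ & $\max W_{\rm loop}$ &
$10^6\max w$, GeV$^{-2}$\\
\hline
800--820 & 16.4 & 85 & 114 & 102.9\\
820--840 & 17.5 & 104 & 139 & 92.8\\
840--860 & 18.4 & 129 & 174 & 82.6\\
860--880 & 25.0 & 164 & 225 & 72.6\\
880--900 & 23.8 & 216 & 304 & 62.7\\
900--920 & 26.8 & 298 & 439 & 52.9\\
920--940 & 32.2 & 436 & 698 & 43.4\\
940--960 & 28.3 & 698 & 1322 & 34.1\\
960--980 & 38.8 & 1297 & 4195 & 25.3\\
\hline
\end{tabular}
\caption{Branching ratios and weights for $\phi\to\gamma\pi\pi$.}
\label{tf}
\end{table}

Summing over the bins in Eqs.~(\ref{dB}) and (\ref{loop}), we find
\begin{equation}
0.107\le P_{f_0}\le0.255,\qquad \nu(\Delta)\ge4.9\ \text{GeV}^2,\label{f0}
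\end{equation}
with a 9\% error. The gap between the limits comes almost entirely from the
bin width. If the events are placed at the bin centers, both limits become
0.15. No separation of the $f_0(980)$ from the $\sigma$ is involved.

The lower limit needs ii). The dispersive analysis \cite{hoid} finds kaon
rescattering dominant but also needs $\rho$ exchange and subtractions, so
Eq.~(\ref{f0}) is less secure than Eq.~(\ref{r2}). With this reservation, the
isoscalar channel contains a state with about 20\% of $K\bar K$ or more,
counting neutral kaons by isospin symmetry. Below 980.6~MeV Table~\ref{ta} gives
$P_{a_0}\le0.059$, so the two channels have different kaon content. The same
ordering was inferred from resonance parameters in Refs.~\cite{baru,wang}. Here
it follows from the spectra alone.

It remains to ask what the spectra say about the rest of the state. In a quark
model the kaons interact through bare states $R$. The right side of
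Eq.~(\ref{row}) is then an overlap $a=\langle g,\xi\rangle$, where $\xi$ is the
part of $\psi$ orthogonal to $K^+K^-$, and
$G^2\equiv\|g\|^2=\sum_Rg^2_{RK^+K^-}$ is the sum of the squared bare
couplings. \emph{Let $\nu$ be any finite positive measure on $\Delta$ with
$P<1$. Every such model that reproduces $\nu$ obeys}
\begin{equation}
G^2\ge\langle1,(1-X)^{-1}1\rangle\ge\nu(\Delta),\label{G}
\end{equation}
\emph{and there is a model that reproduces $\nu$ with equality on the left.}
Here $1$ is the constant function and the scalar product is that of
$L^2(d\nu)$.

For the packet (\ref{V}) one has $a=\langle1,f\rangle$ and
$\|\xi\|^2=\langle f,(1-X)f\rangle$. The Schwarz inequality gives
$|\langle1,f\rangle|^2\le G^2\langle f,(1-X)f\rangle$. Taking
$f=(1-X)^{-1}1$ proves the first inequality in Eq.~(\ref{G}), and $X\ge0$
proves the second.

The extremal model is of the Friedrichs--Lee type, with $(1-X)^{-1}$ playing
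the same part as in Marchenko's inverse scattering method. Let $\xi$ belong to
$L^2(d\nu)$, let $\hat s$ denote multiplication by $s$, and put
\begin{gather}
D=(1-X)^{1/2},\qquad g=D^{-1}1,\qquad
H=D^{-1}\big[(1-X)\hat s+|1\rangle\langle J|\big]D^{-1},\nonumber\\
M^2(\psi_K,\xi)=\Big(x\chi,\;H\xi-g\int\chi\,d\mu\Big),\qquad
\chi=\psi_K-\frac{\langle g,\xi\rangle}{x}.\label{model}
\end{gather}
The first row is $x\psi_K-a$, as i) requires, and $\|g\|^2$ saturates
Eq.~(\ref{G}). The bounded operator $H$ is Hermitian, because the kernel
\[
J(s')-s'X(s,s')=\frac{sJ(s')-s'J(s)}{s-s'}
\]
is real and symmetric. Also $M^2=Q^\dagger(x\oplus H)Q$, where the map
$Q(\psi_K,\xi)=(\chi,\xi)$ and its inverse are bounded. So $M^2$ is
self-adjoint on the states with $x\chi\in L^2(d\mu)$.

The map $Ef=(Vf,Df)$ preserves the norm. For the state $Ef$ one finds
\[
a=\langle1,f\rangle,\qquad x\chi=V\hat sf,\qquad
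\int\chi\,d\mu=\langle J,f\rangle .
\]
Substitution in Eq.~(\ref{model}) gives $M^2Ef=E\hat sf$. The states $Ef$ are
therefore precisely the packets (\ref{V}) with the prescribed measure.

No other states lie below threshold. A state orthogonal to all $Ef$ has
$\xi=-D^{-1}V^\dagger\psi_K$, so that $a=-\int v\,\psi_K\,d\mu$ with
$v=V\sum_{n\ge0}X^n1$. The function $v$ is positive, since the kernels of $V$
and $X$ are. If such a state satisfies $(M^2-\tau)\psi=\zeta$ with real
$\tau<4m_K^2$, then
\[
\psi_K=\frac{\zeta_K+a}{x-\tau},\qquad
a\Big[1+\int\frac{v\,d\mu}{x-\tau}\Big]=-\int\frac{v\,\zeta_K\,d\mu}{x-\tau}.
\]
The bracket is at least 1, so $\|\psi\|\le{\rm const}\,\|\zeta\|$. Hence $\tau$
is not in the spectrum on this subspace, and the proof is complete.

Equation (\ref{G}) is the exact form of the argument that the rate is too large
for a two-quark state. With Eq.~(\ref{f0}) it requires $G^2\ge4.9$~GeV$^2$,
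whatever the bare masses, their mixing and the $\pi\pi$ rescattering. A
nonstrange $q\bar q$ state with $g^2_{K^+K^-}/g^2_{\pi^+\pi^-}\simeq1/8$
\cite{achasov} and a tree-level $\pi\pi$ width of 100~MeV supplies only
0.43~GeV$^2$. On the other hand, the model (\ref{model}) reproduces every
spectrum with $P<1$ and makes no reference to the number of quarks. The step
from a large $G^2$ to four quarks needs input from outside these spectra, and
we do not claim it.

To summarize, within the kaon-loop mechanism the $\phi$ spectra measure the
kaon content of the scalar states below threshold, and the absorptive part
alone bounds it from above. The $a_0(980)$ falls well short of a $K\bar K$
bound state, while the $f_0(980)$ has a larger kaon component and may still be
a broad molecule. Our bounds do not exclude an $a_0$ that is a virtual state or
a threshold cusp generated by meson forces. Half of the bound (\ref{r1}) comes
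from one bin, and most of the gap in Eq.~(\ref{r3}) from another. Unfolded
$\pi^0\eta$ and $\pi^0\pi^0$ spectra between 960 and 990~MeV, with a resolution
near 1~MeV, would turn both into measurements of $P$.

\end{document}
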